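\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\St{\widetilde S}
\newcommand\SL{\mathrm{SL}(3,\R)}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Branched hyperbolic affine spheres and Anosov representations]{Branched hyperbolic affine spheres:\\ classification, Anosov holonomy and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

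\begin{document}

\begin{abstract}
Faraco and Rungi have used cyclic $\SL$-Higgs bundles to construct branched projective structures of hyperbolic affine sphere type on a closed surface of genus $g\ge2$. We classify these structures and determine exactly which branching data occur. We then prove that the holonomy of such a structure is Anosov if and only if its total branching order is $0$ or $3g-3$, which answers their question. Finally, we show that an Anosov representation is the holonomy of at most one such structure. In particular, the real slices of Bronstein and Davalo are pairwise disjoint.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\ge2$. A branched real projective structure on $S$ is \emph{of hyperbolic affine sphere type} if its developing map lifts to an equivariant hyperbolic affine sphere in $\R^3$ whose Blaschke metric has conical singularities at the branch points. These structures were introduced by Faraco and Rungi. They proved \cite[Theorem A]{FR} that on any Riemann surface every total branching order $1\le n\le3g-3$ with $n\ne2g-2$ is attained, and that the branching divisor is arbitrary when $n<2g-2$. Our first result is the optimal form of that theorem.

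\begin{thma}\label{A}
Let $X$ be a Riemann surface structure on $S$ and let $D$ be an effective divisor of degree $n$. The cubic differential is a bijection from the set of structures of hyperbolic affine sphere type with conformal structure $X$ and branching divisor $D$ onto
\[
H^0\big(X,K^3(-2D)\big)\quad\text{if } n<2g-2,\qquad H^0\big(X,K^3(-2D)\big)\setminus\{0\}\quad\text{if } n\ge2g-2.
\]
Moreover:
\begin{itemize}
\item[(i)] the total branching order $n$ occurs on $X$ if and only if $n\le3g-3$;
\item[(ii)] all effective divisors of degree $n$ on $X$ occur if and only if $2n<5g-5$;
\item[(iii)] a signature $(m_1,\dots,m_k)$ occurs on some $X$ if and only if $\sum m_i\le 3g-3$.
\end{itemize}
\end{thma}

Faraco and Rungi also proved that an Anosov representation into $\SL$ lies in the Hitchin component or in the Barbot component \cite[Theorem B]{FR}. This was found independently by Kassel--Nolte \cite{KN} and Brum--Carvajales--Potrie \cite{BCP}. It excludes Anosov holonomy when $n>0$ and $n\not\equiv g-1\pmod 2$, and the other parity was left open in \cite[Question 1.1]{FR}. Our main result covers the whole range.

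\begin{thma}\label{B}
The holonomy of a branched projective structure of hyperbolic affine sphere type is Anosov if and only if its total branching order is $0$ or $3g-3$.
\end{thma}

The new part is the necessity. For $n=0$ the holonomy is Hitchin, hence Anosov by Labourie \cite{Lab06}, and the case $n=3g-3$ is a theorem of Bronstein and Davalo \cite{BD}. For $n=0$, Labourie \cite{Lab07} and Loftin \cite{Lof} showed that the holonomy determines the structure. We prove that this holds in the other Anosov case too.

\begin{thma}\label{C}
An Anosov representation $\pi_1(S)\to\SL$ is the holonomy of at most one branched projective structure of hyperbolic affine sphere type, up to isotopy.
\end{thma}

\subsection{Cyclic Higgs bundles and Anosov representations}
The structures above correspond to cyclic Higgs bundles $L\oplus\mathcal O_X\oplus L^{-1}$ with $d=\deg L=2g-2-n$. In the notation of \cite{FR}, Theorem \ref{B} says in particular that no representation in $\mathcal R_d^\pm(X)$ is Anosov when $1-g<d<2g-2$. Sufficient conditions for a cyclic Higgs bundle to have Anosov holonomy are given in \cite{BD,BDL}. The closest earlier characterisation known to us is that of Lee, Lee and Stecker \cite{LLS} for triangle reflection groups.

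The holonomies left open in \cite{FR} lie in the Barbot component, so the Stiefel--Whitney class does not separate them from Anosov representations. We use instead the projective geodesics of the affine sphere and of its dual. If the holonomy is Anosov and not Hitchin, a comparison of the two families shows that the developing map avoids the limit curve. This leaves the values $n=3g-3$ and $n=g-1$. In the second case the surface would be covered by geodesics of a special kind, and we show that these cover a set of measure zero. The count used in this last step is similar in spirit to Katok's for polygonal billiards \cite{Kat}. We do not decide whether the non-Anosov holonomies can be discrete and faithful.

\subsection{The slices of Bronstein and Davalo}
For $n=3g-3$ the holonomies, together with the reducible Fuchsian representations, form the slices $\mathcal S^\R_X$ of \cite{BD}. Whether these are disjoint as $X$ varies in Teichm\"uller space was left open there, and Theorem \ref{C} shows that they are. The local statement, that the holonomy map is an immersion, is known. It belongs to a line of infinitesimal rigidity results begun by Labourie \cite{Lab17}; see \cite{CTW,LZ,BDL}. Our proof applies a maximum principle to the family of conics introduced in \cite{BD}. It is analogous to the uniqueness argument for maximal surfaces in \cite{CTT}. We do not treat the complex slices of \cite{BD}.

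\subsection{Structure of the paper}
In \S\ref{s:def} we recall the definitions and the structure equations, and in \S\ref{s:data} we prove Theorem \ref{A}. Projective geodesics are studied in \S\ref{s:lines}. Theorem \ref{B} is proved in \S\ref{s:anosov} and Theorem \ref{C} in \S\ref{s:unique}.

\section{Branched affine spheres and cyclic Higgs bundles}\label{s:def}

\subsection{Basic definitions}
Write $\Gamma=\pi_1(S)$. A branched projective structure is a pair $(\mathrm{dev},\rho)$, taken up to the action of $\SL$, where $\rho\colon\Gamma\to\SL$ is a representation and $\mathrm{dev}\colon\St\to\mathbb{RP}^2$ is $\rho$-equivariant and locally a branched covering. A point has \emph{order} $m$ if the local degree there is $m+1$. It is \emph{regular} if $m=0$ and a \emph{branch point} otherwise. The orders define the branching divisor $D$, and the list of the non-zero orders is the signature.

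\begin{defn}[{\cite[\S4.1]{FR}}]
The structure is \emph{of hyperbolic affine sphere type} if $\mathrm{dev}$ has a continuous $\rho$-equivariant lift $f\colon\St\to\R^3\setminus\{0\}$ with the following two properties. Away from the branch points, $f$ is a hyperbolic affine sphere with centre $0$ and shape operator $-\mathrm{Id}$. Near a point of order $m$ there is a coordinate $z$ in which the Blaschke metric is $|z|^{2m}|dz|^2$ times a smooth positive function. We call such an $f$ a \emph{branched affine sphere}.
\end{defn}

The Blaschke metric defines a Riemann surface structure $X$. If we write the metric as $2\omega|dz|^2$, then at regular points $|\det(f,f_z,f_{\bar z})|=\omega$ and
\begin{equation}\label{e:wang}
f_{z\bar z}=\omega f,\qquad f_{zz}=(\log\omega)_zf_z+\frac Q\omega f_{\bar z},\qquad (\log\omega)_{z\bar z}=\omega-\frac{|Q|^2}{\omega^2},
\end{equation}
with $Q$ holomorphic. We call $q_3=Q\,dz^3$ the cubic differential of $f$; the Pick differential of \cite{FR} is $-2q_3$. The last equation gives $Q=O(|z|^{2m})$ at a point of order $m$, so $q_3\in H^0(X,K^3(-2D))$, as in \cite[Lemma 4.2]{FR}.

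\subsection{Cyclic Higgs bundles}
Consider a line bundle $L$ of degree $d$ and sections $\gamma\in H^0(X,L^{-1}K)$ and $\nu\in H^0(X,L^2K)$. They define the Higgs bundle
\[
\mathcal E=L\oplus\mathcal O_X\oplus L^{-1},\qquad \Phi=\begin{pmatrix}0&0&\nu\\ \gamma&0&0\\0&\gamma&0\end{pmatrix}.
\]
For a metric $H=\mathrm{diag}(h,1,h^{-1})$, the Hitchin equation is
\begin{equation}\label{e:hit}
(\log h)_{z\bar z}=|\nu|^2h^2-|\gamma|^2h^{-1}.
\end{equation}
We solve it by the method of Kazdan and Warner \cite{KW}, which also covers $d=0$.

\begin{lem}\label{l:KW}
Suppose that $(\gamma,\nu)\neq(0,0)$. Equation \eqref{e:hit} has a solution if and only if ($\nu\ne0$ or $d>0$) and ($\gamma\ne0$ or $d<0$). The solution is unique and depends smoothly on $(\gamma,\nu)$.
\end{lem}

\begin{proof}
Put $h=h_0e^\phi$, where $h_0$ has constant curvature. The equation becomes
\[
\Delta\phi=A_1e^{2\phi}-A_2e^{-\phi}+c,
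\]
where $A_1,A_2$ are positive multiples of $|\nu|^2,|\gamma|^2$ and the constant $c$ has the sign of $d$. Integration shows that the conditions are necessary.

Assume that they hold. Let $\bar A_i$ be the mean of $A_i$, and solve $\Delta\phi_i=A_i-\bar A_i$. Choose $N>0$ with $N\bar A_1+c>0$ and $N\bar A_2-c>0$. For large $M$, the function $N\phi_1+M$ is a supersolution, and $-N\phi_2-M$ is a smaller subsolution. So a solution exists. The right-hand side has non-negative derivative in $\phi$, and this derivative is positive on an open set. Uniqueness and smooth dependence follow from the maximum principle and the implicit function theorem.
\end{proof}

Given a solution, $\nabla^H+\Phi+\Phi^{*H}$ is a flat connection with holonomy $\rho$ in $\SL$. The section $(0,1,0)$ then defines a smooth $\rho$-equivariant map $f\colon\St\to\R^3$.

\begin{prop}\label{p:higgs}
If $\gamma\neq0$, then $f$ is a branched affine sphere with $D=\operatorname{div}(\gamma)$, $\omega=|\gamma|^2h^{-1}$ and $q_3=\nu\gamma^2$. Every branched affine sphere arises in this way, up to a linear map of determinant $\pm1$.
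\end{prop}

\begin{proof}
The first statement is \cite[Lemma 4.5 and Proposition 4.6]{FR}. The proofs given there are local computations, valid for every $d$.

Conversely, let a branched affine sphere be given. Take $L=K(-D)$, let $\gamma$ be the canonical section of $\mathcal O_X(D)$, and put $\nu=q_3\gamma^{-2}$ and $h=|\gamma|^2/\omega$. Then $h$ is a smooth metric on $L$, and it solves \eqref{e:hit} by \eqref{e:wang}. The resulting sphere and the given one satisfy the same linear system \eqref{e:wang} on the connected set of regular points. So they differ by a linear map, and the normalisation of the determinant shows that this map has determinant $\pm1$.
\end{proof}

\subsection{Structure equations}\label{ss:eq}
The metric $H$ is an equivariant family of scalar products $\ip\cdot\cdot_p$ of determinant one on $\R^3$, and $|f(p)|_p=1$. Put $V_p=f(p)^\perp$, $Y^\flat=\ip Y\cdot_p$ and $f^*=f^\flat$. The plane bundle $V$ is isomorphic to $L^{-1}$, and $|df|^2$ is the Blaschke metric. We decompose a constant vector $v\in\R^3$ and a constant covector $\ell\in(\R^3)^*$ at each point as
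\begin{equation}\label{e:dec}
v=wf+a,\qquad \ell=uf^*+b^\flat,\qquad a,b\in V.
\end{equation}
Thus $w=f^*(v)$, $u=\ell(f)$ and $\ell(v)=uw+\ip ab$. The formula for the flat connection gives
\begin{equation}\label{e:str}
dw=-\ip{df}a,\quad \nabla a=-w\,df-\Psi a,\qquad du=\ip{df}b,\quad \nabla b=u\,df+\Psi b.
\end{equation}
Here $\nabla$ is the Chern connection of $V$, and $\Psi$ is a one-form with values in the traceless symmetric endomorphisms of $V$. In a local unitary trivialisation $V\cong\C$,
\begin{equation}\label{e:loc}
df=\gamma_1\,dz,\qquad \Psi Y=\overline{\nu_1Y\,dz},
\end{equation}
where $\gamma_1,\nu_1$ are smooth non-vanishing multiples of the local expressions of $\gamma,\nu$. We record four consequences.

\emph{Duality.} The equations \eqref{e:str} are preserved when $(w,a,\Psi)$ and $(u,-b,-\Psi)$ are exchanged. So $f^*$ is the branched affine sphere of $(L,\gamma,-\nu)$, its holonomy is dual to $\rho$, and $df^*=-df^\flat$.

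\emph{Local form.} Let $z$ be centred at a point $p$ of order $m$. There is $c\ne0$ such that $\zeta=cz^{m+1}\in\C\cong V_p$ satisfies
\begin{equation}\label{e:zeta}
df=d\zeta+O(|z|\,|d\zeta|),\qquad df^*=-d\zeta^\flat+O(|z|\,|d\zeta|).
\end{equation}
The map $\delta=[f]\colon\St\to\mathbb S^2=(\R^3\setminus\{0\})/\R_{>0}$ is locally a branched covering. It preserves orientation for a suitable orientation of $\mathbb S^2$.

\emph{Maximum principle.} We have $u_{z\bar z}=\omega u$ with $\omega\geq0$. So if $u\ge0$ on a Jordan curve in $\St$, then $u\ge0$ inside it. Since $\delta$ is open, $u$ cannot vanish on a Jordan curve unless $\ell=0$.

\emph{Conics.} The quadratic form $B_p(v)=|a|^2-w^2$ has determinant $-1$, and its inverse is $B_p^{-1}(\ell)=|b|^2-u^2$. By \eqref{e:str}, the associated bilinear form satisfies
\begin{equation}\label{e:dB}
dB(v,v')=-2\ip{\Psi a}{a'}.
\end{equation}

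\section{Prescribing the branching data}\label{s:data}

We first check that $X$ and $q_3$ depend only on the projective structure.

\begin{lem}\label{l:lift}
A developing map has at most one lift to a branched affine sphere, up to sign.
\end{lem}

\begin{proof}
Up to sign, a second lift is $f'=e^\phi f$ with $\phi$ continuous and $\Gamma$-invariant. Let $\phi$ attain its maximum $M$ at $p$. Applying \eqref{e:str} and \eqref{e:zeta} to $\ell=f^*(p)$ gives $f^*(p)(f)=1+\frac12|\zeta|^2+o(|\zeta|^2)$. Hence $B_p(f)=-1+o(|\zeta|^2)$, and the same holds for $f'$ and its form $B'_p$.

Near $p$, write $\delta=[f(p)+x]$ with $x\in V_p$. Then $x$ covers a neighbourhood of $0$, and
\[
e^{2\phi}=\frac{B_p(f(p)+x)}{B'_p(f(p)+x)}+o(|x|^2).
\]
Since $\phi$ is maximal at $p$, we obtain $B_p'(f(p))=-e^{-2M}$, $B'_p(f(p),x)=0$ and $0\le B'_p(x)\le e^{-2M}|x|^2$. Taking determinants gives $1\le e^{-6M}$. Thus $\phi\le0$, and $\phi=0$ by symmetry.
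\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{p:higgs} and Lemma \ref{l:lift}, the structures with data $(X,D)$ correspond bijectively to pairs $(\nu,h)$ solving \eqref{e:hit}, where $L=K(-D)$ and $\gamma$ is the canonical section. Since $d=2g-2-n$ and $L^2K=K^3(-2D)$, the first statement follows from Lemma \ref{l:KW}.

(i) If $n>3g-3$, then $K^3(-2D)$ has negative degree. If $n\le 3g-3$, choose a square root of $K$ and a non-zero section $s$ of $K^{3/2}$, which exists by Riemann--Roch. Take $q_3=s^2$ and any effective $D\le\operatorname{div}(s)$ of degree $n$.

(ii) Riemann--Roch gives $h^0(K^3(-2D))\ge5g-5-2n$, which settles the case $2n<5g-5$. The ratio of two independent sections of a line bundle has non-zero derivative at a general point. So a double zero at a general point imposes two conditions on a space of sections of dimension at least two, and it kills a space of dimension one. If $2n\ge5g-5$, a general $D$ therefore has $h^0(K^3(-2D))=0$. Since $n\geq2g-2$ in this case, such a $D$ does not occur.

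(iii) By Gendron and Tahar \cite[Th\'eor\`eme 1.3]{GT}, for $g\geq2$ every partition of $6g-6$ into positive integers is the list of vanishing orders of a holomorphic cubic differential on some Riemann surface of genus $g$. Apply this to $(2m_1,\dots,2m_k,1,\dots,1)$. The converse follows from (i).
\end{proof}

\section{Straight paths}\label{s:lines}

In this section $f$ is an arbitrary branched affine sphere. Distances on $\St$ refer to the Blaschke metric.

\subsection{Convexity along straight paths}

\begin{defn}
A path $c$ in $\St$ is \emph{straight} if $f\circ c$ is $C^1$, lies in a linear plane $\Pi$, and has velocity $T(t)$ with $|T(t)|_{c(t)}=1$. It is \emph{regular} if it contains no branch point. By a \emph{segment}, a \emph{ray} and a \emph{line} we mean a straight path defined on a compact interval, on $[0,\infty)$ and on $\R$, respectively. \emph{Dual rays} are the rays of $f^*$.
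\end{defn}

Straight paths are lifts by $\delta$ of arcs of great circles, so each of them extends to a line. The extension through a branch point is not unique. The vector $T(t)$ spans $\Pi\cap V_{c(t)}$, so it depends continuously on $c(t)$ and on the oriented plane $\Pi$. By Arzel\`a--Ascoli, the space of lines is therefore compact modulo $\Gamma$ for locally uniform convergence.

\begin{lem}\label{l:line}
Let $c$ be a straight path with plane $\Pi$.
\begin{itemize}
\item[(i)] We have $f^*(c(t))\big(f(c(s))\big)\ge1$ for all $s,t$, and $f^*(c(t))\big(T(s)\big)<0$ for $t>s$. In particular, $\delta\circ c$ is injective, with image in an open half of a great circle.
\item[(ii)] The path $c$ is a quasi-geodesic, with constants independent of $c$.
\item[(iii)] If $c$ is a ray, then $\delta(c(t))$ converges to $[v_\infty]$, where $v_\infty=f(c(0))+\tau T(0)$ for some $\tau>0$. For every $v\in\Pi\setminus\R v_\infty$, the ratio $|v_\infty|_{c(t)}/|v|_{c(t)}$ is bounded.
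\end{itemize}
\end{lem}

\begin{proof}
Since $T'\in\Pi$, the equations \eqref{e:str} give $T'=f+\beta T$ with $\beta=\ip{\Psi(\dot c)T}T$. If $c(t_0)$ has order $m$, then $\beta=O(|t-t_0|^{-m/(m+1)})$ by \eqref{e:zeta}. So $\beta$ is locally integrable. The coordinates of a constant vector $v=wf-\sigma T\in\Pi$ satisfy
\[
w'=\sigma,\qquad\sigma'=w-\beta\sigma .
\]
For $t>s$, the transition matrix $M(s,t)$ of this system has positive entries. Taking $v=f(c(s))$ and $v=T(s)$ proves (i) for $t>s$. For $t<s$, reverse the path.

The matrices $M(t,t+1)$ of all lines form a compact set of invertible matrices with positive entries. By Birkhoff's theorem \cite{Bir}, they contract the Hilbert metric of the positive quadrant uniformly. Hence the ratio of the singular values of $M(s,t)$ grows exponentially in $t-s$, uniformly in $c$. By cocompactness, the norms $|\cdot|_p$ and $|\cdot|_q$ differ by a factor of at most $Ce^{C\operatorname{dist}(p,q)}$. This proves (ii).

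Likewise, the inverse matrices uniformly contract the quadrant $\{w\ge0,\ \sigma\le0\}$. So the cones spanned by $f(c(t))$ and $T(t)$ are strictly nested, and they shrink to a half-line $\R_{\geq0}v_\infty$. If $v\notin\R v_\infty$, then $v$ or $-v$ has positive coordinates $(w,\sigma)$ at some time $t_0$. From then on, $|v|_{c(t)}$ is comparable to $\|M(t_0,t)\|$. This proves (iii).
\end{proof}

\begin{lem}\label{l:tri}
Suppose that three points are pairwise joined by regular segments. Then any two points in the union of these segments are joined by a segment.
\end{lem}

\begin{proof}
Suppose first that the three points develop into one great circle. The regular part of its preimage is a one-manifold whose components are straight paths, and the three segments lie in a single component.

Otherwise, $\delta$ maps the union of the segments homeomorphically onto the boundary of a convex spherical triangle. By the maximum principle, it maps the enclosed disc into that triangle. This map is open and has degree one, so it is a homeomorphism.
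\end{proof}

\subsection{Rays and dual rays from a point}\label{ss:rays}
Identify $\partial\Gamma=\partial\St$ with $\R/\Z$, using the boundary orientation. Let $p$ have order $m$, and put $\Theta=2\pi(m+1)$. For $\psi\in\R$, let $e(\psi)$ be the unit vector of argument $\psi$ in $V_p\cong\C$.

The function $\arg\zeta$ is defined modulo $\Theta$ near $p$. By \eqref{e:zeta}, it has a limit at $p$ along each ray or dual ray from $p$, and every value of this limit is attained. We call the limit the \emph{direction}. For each $\psi\in\R/\Theta\Z$, choose a ray $r_\psi$ and a dual ray $r^*_\psi$ with direction $\psi$. The initial velocities of $f\circ r_\psi$ and $f^*\circ r^*_\psi$ are $e(\psi)$ and $-e(\psi)^\flat$. Lemma \ref{l:line}(i) shows that, away from $p$,
\begin{equation}\label{e:half}
f^*\big(e(\psi)\big)<0\ \text{ on } r_\psi,\qquad e(\psi)^\flat(f)>0\ \text{ on } r^*_\psi .
\end{equation}

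\begin{lem}\label{l:order}
The endpoints of $r_\psi$ and $r_\psi^*$ lift to non-decreasing functions $Y,Y^*\colon\R\to\R$ such that $Y(\psi+\Theta)=Y(\psi)+1$, $Y^*(\psi+\Theta)=Y^*(\psi)+1$ and
\begin{equation}\label{e:order}
Y^*(\psi-\tfrac\pi2)\le Y(\psi)\le Y^*(\psi+\tfrac\pi2).
\end{equation}
\end{lem}

\begin{proof}
All these paths are embedded and converge to points of $\partial\St$, by Lemma \ref{l:line}. Suppose that two rays with different directions meet away from $p$. Then they have the same plane, and their union contains a Jordan curve. This contradicts the maximum principle. The same argument applies to dual rays. Moreover, $f^*(e(\psi))$ vanishes on $r^*_{\psi\pm\pi/2}$, so by \eqref{e:half} these two dual rays meet $r_\psi$ only at $p$.

Now lift the paths to the universal cover of $(\St\cup\partial\St)\setminus\{p\}$. The endpoints of disjoint lifts are weakly ordered in the same way as their directions.
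\end{proof}

\section{Anosov representations into $\SL$}\label{s:anosov}

\subsection{The limit curves}\label{ss:limit}
We use the following standard properties of an Anosov representation $\rho\colon\Gamma\to\SL$; see \cite{Lab06,GW,BPS}.
\begin{itemize}
\item[(A1)] There are continuous equivariant maps $y\mapsto\xi^1(y)\subset\xi^2(y)$ from $\partial\Gamma$ to the lines and planes of $\R^3$, with $\xi^1(y)\not\subset\xi^2(y')$ for $y\ne y'$. They depend continuously on $\rho$. The dual representation is Anosov, and its limit maps are the annihilators of these.
\item[(A2)] Let $c$ be a quasi-geodesic from $y_-$ to $y_+$. The splitting $\xi^1(y_+)\oplus\big(\xi^2(y_+)\cap\xi^2(y_-)\big)\oplus\xi^1(y_-)$ has angles bounded below for $|\cdot|_{c(t)}$. For non-zero vectors $v_i,v_j$ in the summands $i<j$, the ratio $|v_i|_{c(t)}/|v_j|_{c(t)}$ decays exponentially in $t$. The constants depend on $c$ only through its quasi-geodesic constants.
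\item[(A3)] If $\alpha_k\to y$ and $\alpha_k^{-1}\to y'$ in $\Gamma\cup\partial\Gamma$, then every limit of $\rho(\alpha_k)/\|\rho(\alpha_k)\|$ has image $\xi^1(y)$ and kernel $\xi^2(y')$.
\end{itemize}
Barbot proved that if $\rho$ is not Hitchin, then neither $\xi^1$ nor $\xi^2$ is null-homotopic \cite[Corollary 6.6]{Bar}.

Until the proof of Theorem \ref{B}, we assume that $f$ is a branched affine sphere whose holonomy is \emph{Anosov and not Hitchin}. By Barbot's result, we can choose generators $\xi_y$ of $\xi^1(y)$ and covectors $\ell_y$ with kernel $\xi^2(y)$, continuous in $y\in\R$, such that $\xi_{y+1}=-\xi_y$ and $\ell_{y+1}=-\ell_y$. By (A1), we may fix the signs so that
\begin{equation}\label{e:skew}
\ell_{y'}(\xi_y)>0>\ell_y(\xi_{y'})\qquad\text{for } y<y'<y+1.
\end{equation}
Let $(w_y,a_y)$ and $(u_y,b_y)$ be the components \eqref{e:dec} of $\xi_y$ and $\ell_y$. The points $[\xi_y]$ form an invariant Jordan curve $\Lambda\subset\mathbb S^2$.

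\begin{lem}\label{l:end}
If a ray from $p$ with direction $\psi$ ends at $y$, then $\ell_y(v_\infty)=0$. Hence $u_y=-\tau\ip{b_y}{e(\psi)}$ at $p$, for some $\tau>0$. If a dual ray from $p$ with direction $\psi$ ends at $y$, then $w_y=\tau\ip{a_y}{e(\psi)}$ at $p$, for some $\tau>0$.
\end{lem}

\begin{proof}
Choose $v\ne0$ in $\Pi\cap\xi^2(y)$. If $\ell_y(v_\infty)\neq0$, then $|v|/|v_\infty|\to0$ along the ray by (A2). This contradicts Lemma \ref{l:line}(iii). The last statement follows by duality.
\end{proof}

\subsection{The limit curves seen from a branch point}
In this subsection $P$ is a branch point, so $\Theta\ge4\pi$. The components $u_y,w_y,a_y,b_y$ are evaluated at $P$ and regarded as functions of $y$. The letters $x$ and $z$ denote real numbers.

Suppose that $u_x=0\ne w_x$, and let $\chi$ be an argument of $b_x$. Then $\ip{b_x}{a_y}=\ell_x(\xi_y)$ for all $y$. By Lemma \ref{l:end} and \eqref{e:skew}, for each $j\in\Z$ the point $y=Y^*(\chi+j\pi)$ is not in $x+\Z$, and
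\begin{equation}\label{e:sw}
(-1)^jw_y>0\ \text{ if } y\in(x-1,x),\qquad(-1)^jw_y<0\ \text{ if } y\in(x,x+1).
\end{equation}
Similarly, suppose that $w_z=0\neq u_z$, and let $\varphi$ be an argument of $-a_z$. Then $y=Y(\varphi+j\pi)$ is not in $z+\Z$, and
\begin{equation}\label{e:su}
(-1)^ju_y<0\ \text{ if } y\in(z-1,z),\qquad(-1)^ju_y>0\ \text{ if } y\in(z,z+1).
\end{equation}
Each of these intervals is reached for $\Theta/\pi\ge4$ consecutive values of $j$. So there are integers $k,l$ such that
\begin{gather}
x<Y^*(\chi+2\pi k)<Y^*(\chi+\pi+2\pi k)<x+1,\quad\text{with $w<0$ at the first point and $w>0$ at the second,}\label{e:pw}\\
z-1<Y(\varphi-\pi+2\pi l)<Y(\varphi+2\pi l)<z,\quad\text{with $u>0$ at the first point and $u<0$ at the second.}\label{e:pu}
\end{gather}

The next proposition says that the zeros of $u$ and $w$ cannot be separated in the way that will arise in \S\ref{ss:avoid}.

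\begin{prop}\label{p:key}
Let $P$ be a branch point. Then $\delta(P)\notin\Lambda$. Moreover, there are no $s<t<s+1$ such that $w_y(P)>0$ for all $y\in[s,t]$ and $u_y(P)>0$ for all $y\in[t,s+1]$.
\end{prop}

\begin{proof}
Suppose that $\delta(P)=[\xi_x]$. Since $w_x>0>w_{x+1}$, the function $w$ has a zero $z\in(x,x+1)$. By \eqref{e:skew}, $u$ is negative on $(z-1,x)$ and positive on $(x,z]$. This contradicts \eqref{e:pu}.

Now suppose that $s,t$ exist. Then $u_s<0<u_t$ and $w_t>0>w_{s+1}$. Let $x_-\le x_+$ be the extreme zeros of $u$ in $(s,t)$, and let $z_-\le z_+$ be the extreme zeros of $w$ in $(t,s+1)$. By \eqref{e:skew}, each $b_{x_\pm}$ makes an acute angle with each $-a_{z_\pm}$. So we can choose arguments $\chi_\pm$ of $b_{x_\pm}$ and $\varphi_\pm$ of $-a_{z_\pm}$ with
\begin{equation}\label{e:acute}
|\chi_i-\varphi_j|<\tfrac\pi2\qquad\text{for all } i,j\in\{+,-\}.
\end{equation}

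Apply \eqref{e:pw} to $x_-$. We have $w>0$ on $(x_-,z_-)$ and $w<0$ on $(z_+,x_-+1)$, so both points in \eqref{e:pw} lie in $(z_-,z_+)$. By \eqref{e:order}, so does $Y(\chi_-+\frac\pi2+2\pi k)$. By \eqref{e:acute} and monotonicity,
\[
Y(\varphi_++2\pi k)<z_+,\qquad Y(\varphi_-+\pi+2\pi k)>z_-.
\]
If either of these two points were in $[t,s+1]$, then $u$ would be negative there, by \eqref{e:su} for $z_+$ and $z_-$ respectively. Hence
\begin{equation}\label{e:k}
Y(\varphi_++2\pi k)<t,\qquad Y(\varphi_-+\pi+2\pi k)>s+1.
\end{equation}

In the same way, apply \eqref{e:pu} to $z_-$. We have $u<0$ on $(z_--1,x_-)$ and $u>0$ on $(x_+,z_-)$. So both points in \eqref{e:pu} lie in $(x_-,x_+)$, and so does $Y^*(\varphi_--\frac\pi2+2\pi l)$. It follows that $Y^*(\chi_+-\pi+2\pi l)<x_+$ and $Y^*(\chi_-+2\pi l)>x_-$. By \eqref{e:sw}, neither of these points is in $[s,t]$. Hence
\begin{equation}\label{e:l}
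Y^*(\chi_+-\pi+2\pi l)<s,\qquad Y^*(\chi_-+2\pi l)>t.
\end{equation}

Combining \eqref{e:k}, \eqref{e:l} and \eqref{e:order}, we find
\begin{gather*}
Y(\varphi_++2\pi k)<t<Y(\chi_-+\tfrac\pi2+2\pi l),\\
Y(\chi_+-\tfrac{3\pi}2+2\pi l+\Theta)<s+1<Y(\varphi_-+\pi+2\pi k).
\end{gather*}
By \eqref{e:acute}, the first line gives $2\pi(k-l)<\pi$, so $k\le l$. The second then gives $\Theta<3\pi+2\pi(k-l)\le3\pi$, a contradiction.
\end{proof}

\subsection{The developing map avoids the limit curve}\label{ss:avoid}

\begin{prop}\label{p:avoid}
The image of $\delta$ is disjoint from $\Lambda$.
\end{prop}

\begin{proof}
By Proposition \ref{p:key}, the set $\delta^{-1}(\Lambda)$ contains no branch point. It is therefore a closed $\Gamma$-invariant topological one-manifold. Suppose that it has a component $\mathcal C$. There are an open interval $I\subset\R$ and a covering $I\to\mathcal C$, $y\mapsto p_y$, such that $\delta(p_y)=[\xi_y]$.

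\emph{Step 1: for all $s<t$ in $I$, the points $p_s$ and $p_t$ are joined by a regular segment.}

This condition on $(s,t)$ is open, and it holds near the diagonal. If it fails somewhere, we can therefore choose a pair $s<t$ where it fails, but such that it holds for all other pairs in $[s,t]$. Take $s_k\downarrow s$ and $t_k\uparrow t$. By Lemma \ref{l:line}(ii), the segments $[p_{s_k},p_{t_k}]$ subconverge to a straight path from $p_s$ to $p_t$. By Lemma \ref{l:line}(i), no straight path joins $p_s$ to $p_{s+1}$, so $t<s+1$. The limit is not regular, so it contains a branch point $P$.

The vector $f(P)$ is a combination of $\xi_s$ and $\xi_t$ with positive coefficients. So $u_y(P)>0$ on $[t,s+1]$, by \eqref{e:skew}. For $y\in(s,t)$, apply Lemma \ref{l:tri} to $p_{s_k},p_y,p_{t_k}$ and pass to the limit. This gives a segment from $P$ to $p_y$. Such a segment also exists for $y=s$ and $y=t$. Hence $w_y(P)>0$ on $[s,t]$, by Lemma \ref{l:line}(i). This contradicts Proposition \ref{p:key}.

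\emph{Step 2: a line with the same endpoints as $\mathcal C$.}

By Step 1, no two points of $I$ differ by $1$. So $\mathcal C$ is not a circle, and $p_y\mapsto y$ embeds it in $\partial\Gamma$. Its image in $S$ is a closed curve, so some non-trivial $\alpha\in\Gamma$ acts on $\mathcal C$ freely and cocompactly. The embedding commutes with $\alpha$. Hence $I=(t_0,t_1)$ is one of the two arcs between the fixed points of $\alpha$, and $p_y\to t_i$ as $y\to t_i$.

As $s\to t_0$ and $t\to t_1$, the segments $[p_s,p_t]$ subconverge to a line $c$ with endpoints $t_0,t_1$ and plane $\Pi=\R\xi_{t_0}\oplus\R\xi_{t_1}$. Fix a regular point $o$ on $c$. As in Step 1, the point $o$ is joined to every $p_y$ by a possibly trivial segment. So $w_y(o)>0$ for $y\in I$. By Lemma \ref{l:end}, the vectors $v_\infty$ of the two halves of $c$ are multiples of $\xi_{t_0}$ and $\xi_{t_1}$. Since $f^*(o)(v_\infty)=1$, it follows that $w_y(o)>0$ on the whole of $\bar I=[t_0,t_1]$.

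\emph{Step 3: a dual ray with no possible endpoint.}

Let $U$ be the component of $\St\setminus c$ with ideal boundary $\bar I$. Choose a covector $\mu$ with kernel $\Pi$ such that, near $o$, the function $\mu(f)$ is negative exactly on $U$. Let $\epsilon\ge0$ be minimal such that $\ell=\mu+\epsilon f^*(o)$ satisfies $\ell(\xi_y)\ge0$ for all $y\in\bar I$. Note that $\ell(f)\ge0$ on $c$.

If $\epsilon=0$, put $p=o$. If $\epsilon>0$, then $\ell$ is positive on $\xi_{t_0}$ and $\xi_{t_1}$, and it vanishes on $\xi_x$ for some $x\in I$. In this case put $p=p_x$. Since $\mu(\xi_x)<0$, the segment from $o$ to $p$ enters $U$ and does not meet $c$ again. So $p\in U$.

In both cases $\ell(f(p))=0$, so $\ell=-|\ell|_p\,e(\psi)^\flat$ for some direction $\psi$ at $p$. By \eqref{e:half}, we have $\ell(f)<0$ along the dual ray $r^*_\psi$. This dual ray therefore stays in $U$ and ends at some $y\in\bar I$. Lemma \ref{l:end} gives
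\[
w_y(p)+\tau\,\ell(\xi_y)=0\qquad\text{for some }\tau>0.
\]
Both terms are non-negative, by Steps 1 and 2 and the choice of $\epsilon$. The first is positive if $\epsilon=0$ or $y\in I$, and the second is positive otherwise. This is a contradiction.
\end{proof}

\subsection{Characteristic lines}
Call a line \emph{tame} if it is a locally uniform limit of regular lines. Call it \emph{characteristic} if it is tame and its plane is $\xi^2(y)$, where $y$ is its forward endpoint.

\begin{prop}\label{p:dich}
Either $n=3g-3$, or every regular point of $\St$ lies on a characteristic line.
\end{prop}

\begin{proof}
By Proposition \ref{p:avoid}, $a_y(p)$ never vanishes. Fix $p$, and let $\theta(y)$ be a continuous argument of $a_y(p)$. The antiperiodic function $y\mapsto u_y(p)$ has zeros. If $x$ is one of them, then $\ip{b_x}{a_y}$ vanishes at $y=x$ and is negative on $(x,x+1)$. So there is a sign $\varepsilon=\pm1$ such that $\theta(y+1)=\theta(y)+\varepsilon\pi$, and
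\begin{equation}\label{e:incr}
\varepsilon\,\big(\theta(y)-\theta(x)\big)(y-x)>0\qquad\text{whenever } u_x(p)=0\text{ and } y\ne x.
\end{equation}
By continuity, $\varepsilon$ does not depend on $p$.

The map $(p,y)\mapsto\R a_y(p)$ induces a map of circle bundles $(\St\times\partial\Gamma)/\Gamma\to\mathbb P(V)$ of degree $\varepsilon$ on the fibres. The Euler numbers of these bundles are $2-2g$ and $-2d$. Hence $d=\varepsilon(g-1)$. If $\varepsilon=-1$, then $n=3g-3$.

Assume that $\varepsilon=1$, and that a regular point $p$ lies on no characteristic line. Consider a tame line through $p$ with direction $\psi\in\R$, and let $y$ be its forward endpoint. By Lemma \ref{l:end}, its plane meets $\xi^2(y)$ exactly in $\R v_\infty$. So $u_y(p)\ne0$, and we may lift $y$ to $\R$ so that $u_y(p)>0$.

If $\theta(x)=\psi$, then $[\xi_x]$ lies on the half great circle which leaves $\delta(p)$ in the direction $\psi$. By Proposition \ref{p:avoid}, it does not come before $[v_\infty]$. So $\ell_y(\xi_x)\le0$, which means that $x\in[y,y+1]+2\Z$. Each gap between these intervals contains a zero of $u(p)$. By \eqref{e:incr}, the non-empty set $\theta^{-1}(\psi)$ meets only one of the intervals. Thus the endpoint has a unique lift $\hat y$ such that
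\begin{equation}\label{e:hat}
u_{\hat y}(p)>0,\qquad\theta^{-1}(\psi)\cap[\hat y,\hat y+1]\neq\emptyset,
\end{equation}
and this lift satisfies $\theta^{-1}(\psi)\subset[\hat y,\hat y+1]$.

For all but countably many $\psi$, the line through $p$ with direction $\psi$ is regular. For these directions, the integer $\hat y(\psi)-Y(\psi)$ increases by $2-1=1$ when $\psi$ increases by $2\pi$. So there are such directions $\psi_k<\psi'_k$, with a common limit $\psi$, between which this integer increases. As $Y$ is monotone, $\hat y(\psi'_k)\ge\hat y(\psi_k)+1$.

Pass to a subsequence. We obtain two tame lines with direction $\psi$, and lifts $\hat y'\ge\hat y+1$ of their endpoints. Both lifts satisfy \eqref{e:hat}, because $u(p)$ does not vanish at either of them. So $\theta^{-1}(\psi)$ lies in both $[\hat y,\hat y+1]$ and $[\hat y',\hat y'+1]$, which forces $\hat y'=\hat y+1$. But then $u_{\hat y}(p)$ and $u_{\hat y'}(p)$ have opposite signs, a contradiction.
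\end{proof}

\begin{prop}\label{p:null}
The union of the characteristic lines has measure zero in $\St$.
\end{prop}

\begin{proof}
Fix a compact set $F$ with $\Gamma F=\St$ and a point $o\in F$. The constants $C_i$ below do not depend on the time $T\geq1$.

\emph{Step 1: lines with a fixed plane.} We claim that for each plane $\Pi$, the points $c(-T)$, where $c$ is tame with plane $\Pi$ and $c(0)\in F$, lie in at most $C_1T$ sets of diameter at most $C_1$.

Cover $F$ by finitely many small discs, each mapped by $\delta$ onto a round disc and branched at most over the centre. In these discs, the preimage of the great circle of $\Pi$ consists of boundedly many arcs with no interior branch point. It suffices to show that each such arc has $O(T)$ continuations of length $T$ along tame lines.

Let $c$ be a limit of regular lines $c_k$ with planes $\ker\mu_k$, where $\mu_k\to\mu$. Let $P$ be a branch point on $c$. For large $k$ we have $\mu_k(f(P))\neq0$, since $c_k$ passes near $P$ and avoids it. Near $P$, the zero set of $\mu(f)$ cuts out sectors in which $\mu(f)$ has alternating signs. Each arc of the zero set of $\mu_k(f)$ follows the two sides of a sector whose sign is opposite to that of $\mu_k(f(P))$. So this sign determines how $c$ continues at $P$.

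A segment of $c$ of length $T$ contains $O(T)$ branch points. After passing to a subsequence, their signs do not depend on $k$. These points develop in order into an open half circle, so the sequence of signs changes at most once. This leaves $O(T)$ possibilities and proves the claim.

\emph{Step 2: lines with nearby planes.} We measure the distance between planes at $p$ by their angle for $\ip\cdot\cdot_p$. Limits of tame lines are tame. By Step 1 and compactness, for each $T$ there is therefore $\eta>0$ with the following property. If a set of tame lines has $c(0)\in F$, and their planes have diameter at most $\eta$ at $o$, then the points $c(-T)$ lie in $C_2T$ translates of $F$.

Call \emph{packet} a set of characteristic lines such that, for some $\alpha\in\Gamma$, we have $c(0)\in\alpha F$ and the planes have diameter at most $\eta$ at $\alpha o$. By (A2), the plane $\xi^2(y_+)$ attracts nearby planes exponentially as one moves away from $y_+$. So there is $\kappa>0$ such that, if $\eta$ is small and $c$ belongs to a packet, the planes of that packet have diameter at most $C_3e^{-\kappa t}\eta$ at $c(-t)$, for all $t\geq0$. For large $T$, the shift of a packet by time $-T$ is thus a union of at most $C_2T$ packets. Fix such a $T$ with $C_2Te^{-\kappa T}<1$.

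\emph{Step 3: counting.} The characteristic lines with $c(0)\in F$ form finitely many packets. Given such a line and $j\ge1$, choose $\alpha$ with $c(jT)\in\alpha F$. Then $\alpha^{-1}c(\cdot+jT)$ belongs to one of these packets. By Step 2, the set $\alpha^{-1}F$ meets one of $(C_2T)^j$ translates of $F$ determined by that packet. So there are $O((C_2T)^j)$ possibilities for the packet and for $\alpha$.

For each possibility, the planes of the corresponding lines $c$ have diameter $O(e^{-\kappa jT})$ at $o$. The union of all their great circles therefore has area $O\big((C_2Te^{-\kappa T})^j\big)$, which tends to $0$. Since $\delta$ is a local diffeomorphism off a discrete set, the proposition follows.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem \ref{B}]
If $\rho$ is Anosov and not Hitchin, then $n=3g-3$ by Propositions \ref{p:dich} and \ref{p:null}. If $\rho$ is Hitchin, then $\mathcal E\cong K\oplus\mathcal O_X\oplus K^{-1}$ by \cite{Hit}, so $|d|=2g-2$. Since $d\ge1-g$ by Theorem \ref{A}, we get $n=0$.

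Conversely, if $n=0$, then $(\mathcal E,\Phi)$ lies in the Hitchin section, and $\rho$ is Anosov by \cite{Lab06}. If $n=3g-3$, then $\nu$ is a non-zero section of a line bundle of degree zero, so it vanishes nowhere. Bronstein and Davalo proved that every triple $(L,\gamma,\nu)$ with $\nu$ nowhere zero has Anosov holonomy \cite[Theorem 1.1]{BD}.
\end{proof}

\section{Uniqueness for Anosov holonomy}\label{s:unique}

By \cite{Lab07,Lof}, a Hitchin representation determines the pair $(X,q_3)$ up to isotopy. In view of Theorem \ref{B} and its proof, it remains to prove Theorem \ref{C} for $n=3g-3$. From now on $\nu$ vanishes nowhere, and we use the notation of \S\ref{ss:limit}. A non-zero vector is called \emph{spacelike}, \emph{null} or \emph{timelike} for $B_p$ when $B_p$ is positive, zero or negative on it.

\subsection{Pairs of conics}

\begin{lem}\label{l:out}
We have $B_p(\xi_y)>0$ and $B_p^{-1}(\ell_y)>0$ for all $p$ and $y$.
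\end{lem}

\begin{proof}
Consider the triples $(L,t\gamma,\nu)$ with $t\in[0,1]$. Their holonomies are Anosov by \cite{BD}. The forms $B_p$ and the limit maps vary continuously, by Lemma \ref{l:KW} and (A1). For $t=0$ the plane $V$ is constant and contains every $\xi_y$, so the first inequality holds. By cocompactness, it is an open condition on $t$.

It is also closed. Indeed, suppose that $B(\xi_y)\ge0$ on $\St$, with equality at $p$. Then $p$ is a critical point and $a_y(p)\neq0$, which contradicts \eqref{e:dB} and \eqref{e:loc}. The second inequality follows by duality.
\end{proof}

Let $f_1,f_2$ be two branched affine spheres with $n=3g-3$ and the same holonomy. Write $B_1(p)$ and $B_2(q)$ for their forms, and define
\begin{align*}
\mathcal T&=\big\{(p,q,\kappa,[v]) : \kappa>0,\ v \text{ is null for } B_2(q),\ B_1(p)v=\kappa B_2(q)v\big\},\\
\mathcal N&=\big\{(p,q,\kappa):\kappa\ge1,\ \kappa B_2(q)-B_1(p)\text{ is positive semi-definite}\big\}.
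\end{align*}
These sets describe tangent pairs and nested pairs of conics, respectively.

\begin{lem}\label{l:cpt}
The sets $\mathcal T$ and $\mathcal N$ are compact modulo $\Gamma$, and $\mathcal T$ is non-empty.
\end{lem}

\begin{proof}
The operator $A=B_2(q)^{-1}B_1(p)$ has determinant one and is self-adjoint for both forms. Say that $(p,q)$ is \emph{crossing} if $A$ has three distinct positive eigenvalues and the eigenvector of the middle one is timelike. This is an open condition. A crossing pair does not occur in $\mathcal T$, since $A$ has no null eigenvector. It does not occur in $\mathcal N$ either, since $\kappa$ would be at least the largest eigenvalue and at most the middle one.

Let $p$ stay in a compact set and let $q\to y\in\partial\Gamma$. Write $q=\alpha q'$ with $q'$ bounded. By equivariance, (A3) and Lemma \ref{l:out}, the forms $B_2(q)$ and $B_2(q)^{-1}$ converge, after positive rescaling, to $\ell_y\otimes\ell_y$ and $\xi_y\otimes\xi_y$. So positive rescalings of $A$ and $A^{-1}$ subconverge to operators of rank one, with positive traces $B_1(p)(\xi_y)$ and $B_1(p)^{-1}(\ell_y)$.

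It follows that the eigenvalues of $A$ of largest and smallest modulus are eventually simple and positive. Their eigenlines approach $\R\xi_y$ and $\R B_1(p)^{-1}\ell_y$, which are spacelike. So all pairs at sufficiently large distance are crossing, and compactness follows.

Now fix $p$. If $(p,q)$ were crossing for every $q$, the eigenline of the largest eigenvalue would extend $\xi^1$ continuously over the disc $\St\cup\partial\Gamma$. This is impossible, since $\xi^1$ is not null-homotopic. So the set of crossing $q$ has a boundary point. There, a limit $v$ of the middle eigenvectors is a null or timelike eigenvector with positive eigenvalue. If $v$ is timelike, this eigenvalue is multiple, since the pair is not crossing. As $A$ is diagonalisable on the definite plane $v^\perp$, the eigenspace then contains a null vector. In both cases $\mathcal T\neq\emptyset$.
\end{proof}

Let $R$ be the maximum of $\kappa$ on $\mathcal T$. Exchanging $f_1$ and $f_2$ inverts $\kappa$. So we may assume that either $R>1$, or $\kappa\equiv1$ on $\mathcal T$.

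\begin{lem}\label{l:nest}
If $(p,q,R)\in\mathcal N$, then the kernel of $RB_2(q)-B_1(p)$ has dimension at least two.
\end{lem}

\begin{proof}
Let $(p,q,\kappa)$ be any point of $\mathcal N$ at which $\kappa$ is maximal, and let $W$ be the kernel of $\kappa B_2(q)-B_1(p)$. Since $\kappa$ cannot be increased, $W$ contains a null or timelike vector $v$.

Suppose that $W=\R v$. Move $q$, using a coordinate $z$ centred at $q$, and apply \eqref{e:dB} and \eqref{e:loc}. If the component $a$ of $v$ is non-zero at $q$, then $B_2(v,v)$ changes by $\re(cz)+O(|z|^2)$ with $c\ne0$, and each $B_2(v,v')$ changes by $O(|z|)$. If $a$ vanishes at $q$, a point of order $m$, then $a=-w\zeta+O(|z|^{m+2})$. In this case $B_2(v,v)$ changes by $\re(cz^{2m+3})+O(|z|^{2m+4})$ with $c\neq0$, and each $B_2(v,v')$ changes by $O(|z|^{m+2})$.

In both cases the squares of the mixed terms are negligible. So $\kappa B_2(z)-B_1(p)$ is positive definite for suitable small $z$, which contradicts maximality.

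Hence $\dim W\geq2$, and $W$ contains a null vector. So the maximum of $\kappa$ on $\mathcal N$ is at most $R$. A point $(p,q,R)\in\mathcal N$ is therefore a maximum, and the preceding argument applies to it.
\end{proof}

\subsection{Conics tangent to a moving flag}
Consider one branched affine sphere, a point $p_0$ of order $m$, and a basis $e_1,e_2,e_3$ of $\R^3$ such that $B_{p_0}e_1$ is a multiple of $e_3^*$. The flags near $(e_1,e_3^*)$ are parametrised by $x\in\R^3$ as
\[
v=(1,x_1,x_3),\qquad\ell=(x_1x_2-x_3,\,-x_2,\,1).
\]
Their components $w,u$ do not vanish near $(x,p)=(0,p_0)$. Put $\sigma(x,p)=a/w+b/u\in V_p$. Then $\sigma=0$ if and only if $B_pv=-(w/u)\,\ell$.

At a zero of $\sigma$, the equations \eqref{e:str} give $\nabla\sigma=-2\Psi a/w$, which is an isomorphism $T_p\St\to V_p$. So near $p_0$ the equation $\sigma(x,p)=0$ has a unique solution $p(x)$, and it is smooth in $x$. Let $\lambda(x)$ be the value of $w/u$ at $(x,p(x))$. Let $\dot\sigma\colon\R^3\to V_{p_0}\cong\C$ be the differential of $\sigma(\cdot,p_0)$ at $0$.

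\begin{lem}\label{l:exp}
There is $c\in\C\setminus\{0\}$ such that
\[
\log|\lambda(x)|=\log\left|\frac{w(x,p_0)}{u(x,p_0)}\right|+\re\big(c\,\dot\sigma(x)^{m+2}\big)+O(|x|^{m+3}).
\]
\end{lem}

\begin{proof}
By \eqref{e:loc}, there are non-zero constants $c',c''$ such that
\[
df=\big(c'z^m+O(|z|^{m+1})\big)dz,\qquad\bar\sigma=\overline{\dot\sigma(x)}+c''z+O(|x|^2+|z|^2).
\]
So $p(x)$ has coordinate $-\overline{\dot\sigma(x)}/c''+O(|x|^2)$. By \eqref{e:str}, the differential of $\log|w/u|$ in $p$ is $-\re(\bar\sigma\,df)$. Integrate it from $p_0$ to $p(x)$. The leading coefficient is a non-zero multiple of $\frac1{m+1}-\frac1{m+2}$.
\end{proof}

\subsection{The maximum principle}
\begin{proof}[Proof of Theorem \ref{C}]
Let $(p_1,p_2,R,[e_1])\in\mathcal T$, and let $m_i$ be the order of $p_i$ for $f_i$. Choose a unimodular basis $e_1,e_2,e_3$ as follows. The vector $e_2$ is killed by $f_1^*(p_1)$ and by $B_1(p_1)e_1$. The vector $e_3$ is the multiple of $f_1(p_1)$ on which $f_1^*(p_1)$ takes the same value as on $e_1$.

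The construction above gives functions $p_i(x)$ and $\lambda_i(x)$ for the two spheres, and
\[
\big(p_1(x),\,p_2(x),\,\lambda_1(x)/\lambda_2(x),\,[v]\big)\in\mathcal T.
\]
So $\phi=\log(\lambda_1/\lambda_2)$ has a local maximum at $0$, with value $\log R$.

\emph{First order.} Write $f_i(p_i)=u_i\,(t_i,s_i,1)$ and $f_i^*(p_i)=w_i\,(1,s_i',t_i')$. By Lemma \ref{l:exp}, the differential of $\log|\lambda_i|$ at $0$ is
\[
s_i'\,dx_1+s_i\,dx_2+(t_i+t_i')\,dx_3.
\]
For $i=1$ this equals $dx_3$, by the choice of basis. Since $d\phi(0)=0$, the same holds for $i=2$. So $s_i=s_i'=0$, $t_i'=1-t_i$ and $u_iw_i=1$. From now on $\lambda_i$ stands for $\lambda_i(0)=w_i^2$. After changing the sign of $f_i$ if necessary,
\begin{equation}\label{e:nf}
f_i(p_i)=\lambda_i^{-1/2}(t_i,0,1),\qquad f^*_i(p_i)=\lambda_i^{1/2}(1,0,1-t_i).
\end{equation}
The component of $e_1$ in $V_{p_i}$ is $(1-t_i,0,-1)$. It has norm $\lambda_i^{1/2}$ because $e_1$ is null, and it is orthogonal to $e_2\in V_{p_i}$ because $B_i(p_i)(e_1,e_2)=0$. The scalar product has determinant one, so $|e_2|=\lambda_i^{-1}$. In the resulting orthonormal frame of $V_{p_i}$, a direct computation gives
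\begin{gather}
B_i(p_i)(X_1,X_2,X_3)=\lambda_i\big((2t_i-1)X_3^2-2X_1X_3\big)+\lambda_i^{-2}X_2^2,\label{e:Bi}\\
\dot\sigma_i(x)=-2x_3+\sqrt{-1}\,\big(\lambda_i^{-3/2}x_1-\lambda_i^{3/2}x_2\big).\notag
\end{gather}
The orientation of this frame does not matter for Lemma \ref{l:exp}, which now reads
\begin{equation}\label{e:logl}
\log\frac{\lambda_i(x)}{\lambda_i}=\log\frac{1+(1-t_i)x_3}{1+t_i(x_1x_2-x_3)}+\re\big(c_i\,\dot\sigma_i(x)^{m_i+2}\big)+O(|x|^{m_i+3}).
\end{equation}

\emph{Second order.} Consider the elliptic operator with constant coefficients
\[
\mathcal L=\frac{4\lambda_1^3\lambda_2^3}{\lambda_1^3+\lambda_2^3}\,\partial_{x_1}^2+\frac4{\lambda_1^3+\lambda_2^3}\,\partial_{x_2}^2+\partial_{x_3}^2 .
\]
It annihilates every power of $\dot\sigma_1$ and every power of $\dot\sigma_2$. On the first term of \eqref{e:logl} it takes the value $2t_i-1$ at $0$. Hence $\mathcal L\phi(0)=2(t_1-t_2)$, and so $t_1\le t_2$.

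\emph{The case $R>1$ is impossible.} By \eqref{e:Bi},
\[
RB_2(p_2)-B_1(p_1)=\lambda_1^{-2}(R^3-1)X_2^2+2\lambda_1(t_2-t_1)X_3^2.
\]
Lemma \ref{l:nest} therefore excludes $t_1<t_2$. So $t_1=t_2$, and the first terms of \eqref{e:logl} cancel in $\phi$.

Let $\mathcal P$ be the homogeneous part of degree $\min(m_1,m_2)+2$ of
\[
\re\big(c_1\dot\sigma_1^{m_1+2}\big)-\re\big(c_2\dot\sigma_2^{m_2+2}\big).
\]
We claim that $\mathcal P\neq0$. Otherwise these two non-zero polynomials would be equal. They would then be invariant under translation along $\ker\dot\sigma_1$ and $\ker\dot\sigma_2$. These two lines span the plane $x_3=0$, because $\lambda_1\ne\lambda_2$. But $\mathcal L$ does not annihilate a power of $x_3$ of degree at least two.

So $\mathcal P$ is the leading Taylor term of $\phi-\log R$. It satisfies $\mathcal{LP}=0$ and $\mathcal P(0)=0$, so it takes positive values. This contradicts maximality.

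\emph{Conclusion.} We are left with $\kappa\equiv1$ on $\mathcal T$. At every point of $\mathcal T$ we then have $\phi\equiv0$, so $\lambda_1=\lambda_2$ and $t_1=t_2$. By \eqref{e:nf} and \eqref{e:Bi}, it follows that $B_1(p_1)=B_2(p_2)$ and $f_1(p_1)=\pm f_2(p_2)$. Thus
\[
E=\{(p,q):B_1(p)=B_2(q)\}
\]
is the projection of $\mathcal T$. It is non-empty and compact modulo $\Gamma$.

The maps $B_i$ are immersions by \eqref{e:dB}, and the maps $x\mapsto p_i(x)$ are submersions because $\dot\sigma_i$ is surjective. So $E$ is locally the graph of a local diffeomorphism. Both projections $E\to\St$ are proper, hence are coverings. Therefore $E$ is a union of graphs of diffeomorphisms $\iota\colon\St\to\St$. Each $\iota$ is at bounded distance from the identity and satisfies $f_2\circ\iota=\pm f_1$.

Two such maps differ by an isometry of the Blaschke metric of $f_1$. This isometry is a conformal or anticonformal automorphism of the disc at bounded distance from the identity, so it is the identity. Hence $\iota$ is unique, and so it commutes with $\Gamma$. It descends to a diffeomorphism of $S$ which is isotopic to the identity and identifies the two projective structures.
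\end{proof}

\end{document}
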